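\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Emb}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\BHT}{BHT}
\DeclareMathOperator{\BHF}{BHF}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the UMD-valued BHT bounds]
{A short proof of the bounds for the bilinear Hilbert transform in UMD spaces}
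\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, Secondary 42B25, 46B70}
\keywords{Bilinear Hilbert transform, UMD spaces, phase-space projections,
sparse domination}

\begin{document}

\begin{abstract}
We give a short proof that the bilinear Hilbert transform is bounded on
functions with values in intermediate UMD spaces, in the whole range of
exponents of the theorem of Amenta and Uraltsev. The only size we use is the
supremum of single wave packet coefficients. From outside we take the Mihlin
theorem for scalar symbols, complex interpolation of Bochner spaces, and the
maximal theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calder\'on's \emph{bilinear Hilbert transform} sends a pair of Schwartz
functions on the line to
\[
\BHT(f_1,f_2)(x):=\pv\int_\R f_1(x-y)f_2(x+y)\frac{\dd y}{y}.
\]
Its $L^p$ theory begins with the work of Lacey and Thiele \cite{LT97,LT99}.
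To let the functions take values in complex Banach spaces $X_1,X_2,X_3$, one
replaces the product by a bounded trilinear form
$\Pi\colon X_1\times X_2\times X_3\to\C$ and studies
\[
\BHF_\Pi(f_1,f_2,f_3):=\int_\R\pv\int_\R
\Pi\big(f_1(x-y),f_2(x+y),f_3(x)\big)\frac{\dd y}{y}\dd x .
\]
The purpose of this paper is a new proof of the following theorem. It is due
to Amenta and Uraltsev \cite[Theorem 1.1]{AU}, and independently to Di Plinio,
Li, Martikainen and Vuorinen \cite{DLMV}.

\begin{thm}\label{thm:main}
For $i=1,2,3$ let $X_i$ be $r_i$-intermediate UMD, where $2\le r_i<\infty$,
and let $\Pi$ be a bounded trilinear form on $X_1\times X_2\times X_3$.
Suppose that $p_i\in(1,\infty)$, that $\sum_i1/p_i=1$, and that
\begin{equation}\label{eq:range}
\sum_{i=1}^3\frac1{\min(p_i,r_i)'(r_i-1)}>1 .
\end{equation}
Then for all $f_i\in\Sch(\R;X_i)$,
\[
|\BHF_\Pi(f_1,f_2,f_3)|\lesssim\prod_{i=1}^3\|f_i\|_{L^{p_i}(\R;X_i)} .
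\]
\end{thm}

A Banach space $X$ is UMD exactly when the Hilbert transform is bounded on
$L^2(\R;X)$; see \cite{HNVW}. The other hypothesis measures how close $X$ is
to a Hilbert space.

\begin{defn}
Let $2\le r<\infty$. A Banach space is \emph{$r$-Hilbertian} if it is
isomorphic to a complex interpolation space $[Y,H]_{2/r}$ with $Y$ a Banach
space and $H$ a Hilbert space. It is \emph{$r$-intermediate UMD} if $Y$ can be
chosen UMD. For $r=2$ both conditions say that the space is isomorphic to a
Hilbert space.
\end{defn}

Our argument uses the UMD property and the Hilbertian property in separate
places. It gives the following statement, from which Theorem \ref{thm:main}
follows by the maximal theorem.

\begin{thm}\label{thm:max}
For $i=1,2,3$ let $X_i$ be UMD and $r_i$-Hilbertian, and let $\Pi$ be as above.
Suppose that
\begin{equation}\label{eq:q}
1<s_i\le r_i,\qquad q_i:=s_i'(r_i-1),\qquad \sum_{i=1}^3\frac1{q_i}>1 .
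\end{equation}
Then for all $f_i\in\Sch(\R;X_i)$,
\[
|\BHF_\Pi(f_1,f_2,f_3)|\lesssim\int_\R\prod_{i=1}^3M_{s_i}f_i(x)\dd x .
\]
\end{thm}

Intermediate spaces entered time-frequency analysis in the work of Hyt\"onen
and Lacey on the Carleson operator \cite{HL}. Walsh models of $\BHF_\Pi$ were
bounded by Hyt\"onen, Lacey and Parissis \cite{HLP}, and again in
\cite{AUW} under the Banach space hypotheses of Theorem \ref{thm:max}. Both
proofs of Theorem \ref{thm:main} measure a function by Littlewood--Paley
quantities on trees, and so both need an orthogonality estimate between whole
trees. In \cite{AU} this is combined with $\gamma$-norms, $R$-bounds, defect
operators, a chain of comparisons between sizes, and iterated outer Lebesgue
spaces. In \cite{DLMV} it is combined with a discretisation into tri-tiles,
phase-space projections, multilinear UMD-valued Calder\'on--Zygmund theory, and
restricted weak type interpolation.

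We measure a function only by its individual wave packet coefficients. The set
where these exceed $\lambda$ is covered by trees through a Vitali argument, and
the trees are counted by a Bessel inequality for disjoint tiles. On a tree where
the coefficients are at most $\lambda$, the function $f$ can be replaced by
\begin{equation}\label{eq:intro-g}
g(a)=\int_\R f\big(a+\tau(a)z\big)\big(1+\tau'(a)z\big)\varphi(z)\dd z ,
\end{equation}
where the Lipschitz function $\tau$ describes the bottom of the tree and
$\varphi$ is a fixed band-limited bump. This function is pointwise
$O(\lambda)$, and one change of variables controls the error. What is left is a
paraproduct of bounded functions. Since all of these estimates hold with
absolute values inside the integral, they can simply be added up.

\begin{rmk}[Sources of the ideas]
The plan of working with single tiles is not ours. It is carried out for the
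Walsh model in \cite{AUW}, and Di Plinio \cite{DP} has recently used it in the
Fourier setting to prove Carleson's theorem in every UMD space, by way of a
projection bounded by single tile sizes. Phase-space projections are due to
Muscalu, Tao and Thiele \cite{MTT}. Fraccaroli, Saari and Thiele \cite{FST}
simplified them and observed that no square function is needed to control the
errors; Lemma \ref{lem:proj} is a continuous analogue of part of their theorem.
The continuous trees and the wave packet representation follow Do and Thiele
\cite{DT} and \cite{AU}. The Hilbert space case of Lemma \ref{lem:bessel} is the
classical almost orthogonality of disjoint tiles, and interpolating such
estimates is the idea of \cite{HL}. The truncation in Section
\ref{sec:selection} is a one-step version of a level set decomposition in
\cite[Section 7]{AU}. The final stopping time is that of sparse domination, as
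in Culiuc, Di Plinio and Ou \cite{CDO}. What we add is the use of formula
\eqref{eq:intro-g} as a projection, the treatment of overlapping trees in
Section \ref{sec:tree-proof}, and the resulting short argument. No result of
time-frequency analysis, scalar or vector-valued, is assumed.
\end{rmk}

\subsection{Outline of the paper}
Section \ref{sec:prelim} lists the facts we quote and proves the paraproduct
estimate, which is the only use of the UMD property. Section \ref{sec:tfs}
reduces Theorem \ref{thm:max} to a bound for a positive measure $\mu$ on
$\R^3_+$. Section \ref{sec:tree} estimates $\mu$ on one tree. Section
\ref{sec:embed} counts trees, and is the only use of the Hilbertian property.
Section \ref{sec:bht} sums the estimates.

\subsection{Notation}
We write $\jb{x}=(1+x^2)^{1/2}$, $p'=p/(p-1)$, $\R^3_+=\R^2\times(0,\infty)$
and $\widehat f(\xi)=\int f(x)e^{-\ii x\xi}\dd x$. The \emph{spectrum} of $f$
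is the support of $\widehat f$. For a vector-valued $f$, the symbol $\|f\|$
stands for the function $x\mapsto\|f(x)\|$. The operator $M$ is the uncentred
Hardy--Littlewood maximal operator, and $M_sf=M(\|f\|^s)^{1/s}$. Implicit
constants may depend on the Banach spaces, on $\Pi$ and on the exponents. When
an estimate involves a scalar Schwartz function $\psi$, its constant may also
depend on upper bounds for finitely many Schwartz seminorms of $\psi$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard facts}
We quote the following three results.

\begin{enumerate}
\item[(A)] \emph{Mihlin's theorem} \cite[Theorem 5.3.18]{HNVW}. If $X$ is UMD
and $m\in C^1(\R\setminus\{0\})$ is scalar-valued, then the Fourier multiplier
with symbol $m$ has norm $\lesssim\sup_{\xi\ne0}(|m(\xi)|+|\xi m'(\xi)|)$ on
$L^3(\R;X)$.

\item[(B)] \emph{Interpolation of Bochner spaces} \cite[Theorem 2.2.6]{HNVW}.
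Let $0<\theta<1$, let $p_0,p_1\in[1,\infty]$ be not both infinite, and let
$1/p=(1-\theta)/p_0+\theta/p_1$. Over any $\sigma$-finite measure space,
$[L^{p_0}(Y),L^{p_1}(H)]_\theta=L^p([Y,H]_\theta)$ isometrically, for every
compatible couple $(Y,H)$.

\item[(C)] \emph{The maximal theorem.} The operator $M$ is of weak type $(1,1)$
and is bounded on $L^p(\R)$ for $p>1$.
\end{enumerate}

Applying (B) to the Hilbert transform shows that an $r$-intermediate UMD space
is UMD. We also use the elementary inequalities
$\jb{a}\le2\jb{b}\jb{a-b}$ and, for $u\ge0$,
\begin{equation}\label{eq:poisson}
\int_\R u(y+tz)\jb{z}^{-2}\dd z\lesssim Mu(x)\qquad\text{if }|x-y|\le2t .
\end{equation}

\subsection{A paraproduct estimate}
For a scalar function $\psi$ put
\[
A_\psi g(y,t):=\int_\R g(y+tz)\psi(z)\dd z .
\]

\begin{lem}\label{lem:para}
Let $X_1,X_2,X_3$ be UMD, and let $\psi_1,\psi_2,\psi_3$ be Schwartz functions,
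at least two of which have integral zero. Then
\[
\int_0^\infty\!\!\int_\R
\big|\Pi(A_{\psi_1}g_1,A_{\psi_2}g_2,A_{\psi_3}g_3)(y,t)\big|
\dd y\frac{\dd t}t\lesssim\prod_{i=1}^3\|g_i\|_{L^3(\R;X_i)} .
\]
\end{lem}

\begin{proof}
By symmetry suppose that $\int\psi_2=\int\psi_3=0$. Write out
$A_{\psi_1}g_1$ as an integral in $z$, and substitute $x=y+tz$ and $t=2^ku$.
The left side is then at most
\begin{equation}\label{eq:para}
\int_\R|\psi_1(z)|\int_1^2\int_\R\sum_{k\in\Z}
\big|\Pi\big(g_1(x),b_{2,k}(x),b_{3,k}(x)\big)\big|\dd x\frac{\dd u}u\dd z,
\end{equation}
where $b_{i,k}(x):=A_{\psi_i}g_i(x-2^kuz,2^ku)$. By monotone convergence we may
keep only finitely many $k$. Fix $z$ and $u$.

Let $\varepsilon_k$ be independent and uniformly distributed on the unit
circle. For each $x$ there are unimodular numbers $\zeta_k$ for which the sum in
\eqref{eq:para} equals
\[
\E\,\Pi\Big(g_1(x),\sum_k\zeta_k\varepsilon_kb_{2,k}(x),
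\sum_k\overline{\varepsilon_k}\,b_{3,k}(x)\Big).
\]
The sequences $(\zeta_k\varepsilon_k)$ and $(\overline{\varepsilon_k})$ have
the same law as $(\varepsilon_k)$. H\"older's inequality, applied first in the
probability space and then in $x$, therefore bounds the $x$-integral in
\eqref{eq:para} by a constant times
\[
\|g_1\|_{L^3}\prod_{i=2,3}
\Big(\E\Big\|\sum_k\varepsilon_kb_{i,k}\Big\|_{L^3}^3\Big)^{1/3}.
\]
The map $g_i\mapsto\sum_k\varepsilon_kb_{i,k}$ is the Fourier multiplier with
symbol
\[
m(\xi)=\sum_k\varepsilon_ke^{-\ii2^ku\xi z}\,\widehat{\psi_i}(-2^ku\xi).
\]
Since $\widehat{\psi_i}(0)=0$, we have
$|m(\xi)|+|\xi m'(\xi)|\lesssim
\jb{z}\sum_k\min(|2^k\xi|,|2^k\xi|^{-1})\lesssim\jb{z}$.
By (A), the quantity \eqref{eq:para} is
$\lesssim\int|\psi_1(z)|\jb{z}^2\dd z\,\prod_i\|g_i\|_{L^3}$.
\end{proof}

\section{The time-frequency-scale space}\label{sec:tfs}

\subsection{Trees, strips and tiles}
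A point $(\eta,y,t)\in\R^3_+$ records a frequency, a position and a scale.

\begin{defn}
The \emph{tree} with top $(\xi,x,\ell)\in\R^3_+$ is
\[
T=T(\xi,x,\ell):=\{(\eta,y,t)\in\R^3_+:|y-x|+t<\ell,\ |\eta-\xi|<6/t\},
\]
and $\ell_T:=\ell$ is its \emph{height}. The \emph{strip} over an open set
$\Omega\subset\R$ is
\[
D(\Omega):=\{(\eta,y,t)\in\R^3_+:[y-t,y+t]\subset\Omega\}.
\]
The \emph{tile} of a point $(\eta,y,t)$ is the rectangle
$(y-t,y+t)\times[\eta-2/t,\eta+2/t]$.
\end{defn}

\subsection{Wave packets and the size}
For a bounded, strongly measurable $f\colon\R\to X$ and $\phi\in L^1(\R)$ set
\[
\Emb[f,\phi](\eta,y,t):=\int_\R f(y+tz)e^{-\ii\eta tz}\phi(z)\dd z .
\]
Thus $A_\phi f(y,t)=\Emb[f,\phi](0,y,t)$.

\begin{defn}
Let $\Phi$ be the set of continuous functions $\phi$ with spectrum in $[-1,1]$
and $|\phi(z)|\le\jb{z}^{-4}$. The \emph{size} of $f$ at a point of $\R^3_+$ is
\[
Sf(\eta,y,t):=\sup_{\phi\in\Phi}\big\|\Emb[f,\phi](\eta,y,t)\big\| .
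\]
\end{defn}

The size is sublinear in $f$, and
\begin{equation}\label{eq:trivial}
Sf(\eta,y,t)\le\int_\R\|f(y+tz)\|\jb{z}^{-4}\dd z .
\end{equation}

\subsection{The wave packet representation}
Fix $\rho\in C_c^\infty(-\frac18,\frac18)$ with $\rho\ge0$ and $\rho(0)=1$. Put
\[
\alpha=(1,1,-2),\qquad\beta=(-\tfrac12,\tfrac12,0),\qquad
\widehat{\phi_i}:=\rho(\cdot-\beta_i).
\]
Given $f_i\in\Sch(\R;X_i)$, define
\[
F_i(\eta,y,t):=\Emb[f_i,\phi_i](\alpha_i\eta,y,t),\qquad
S_i(\eta,y,t):=Sf_i(\alpha_i\eta,y,t),
\]
so that $\|F_i\|\lesssim S_i$. Our object of study is the positive measure
\[
\dd\mu:=|\Pi(F_1,F_2,F_3)|\dd\eta\dd y\dd t\qquad\text{on }\R^3_+ .
\]

\begin{lem}\label{lem:rep}
We have
$|\BHF_\Pi(f_1,f_2,f_3)|\lesssim\mu(\R^3_+)+\int_\R\prod_i\|f_i(x)\|\dd x$.
\end{lem}

\begin{proof}
For a bounded scalar function $m(\xi_1,\xi_2)$ let
\[
J[m]:=\frac1{4\pi^2}\iint m(\xi_1,\xi_2)\,
\Pi\big(\widehat{f_1}(\xi_1),\widehat{f_2}(\xi_2),
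\widehat{f_3}(-\xi_1-\xi_2)\big)\dd\xi_1\dd\xi_2 .
\]
Fourier inversion gives $J[1]=\int\Pi(f_1,f_2,f_3)$ and
$\BHF_\Pi=-\pi\ii J[\sgn(\xi_1-\xi_2)]$. So it is enough to show that
$|J[\one_{\xi_1>\xi_2}]|\lesssim\mu(\R^3_+)$.

The Fourier transform of $F_i(\eta,\cdot,t)$ is
$\widehat{f_i}(\xi)\widehat{\phi_i}(t(\alpha_i\eta-\xi))$. Hence
$\int\Pi(F_1,F_2,F_3)\dd y=J[m_{\eta,t}]$, where
\[
m_{\eta,t}=\rho(v-td+\tfrac12)\,\rho(v+td-\tfrac12)\,\rho(-2v),\qquad
d:=\frac{\xi_1-\xi_2}2,\quad v:=t\Big(\eta-\frac{\xi_1+\xi_2}2\Big).
\]
This is nonnegative, vanishes unless $|td-\frac12|<\frac18$, and equals $1$ when
$v=0$ and $td=\frac12$. Since $\dd\eta\dd t=\dd v\dd t/t$, it follows that
$\iint m_{\eta,t}\dd\eta\dd t=c\,\one_{\xi_1>\xi_2}$ for a constant
$c\in(0,\infty)$. By Fubini's theorem,
\[
c\,|J[\one_{\xi_1>\xi_2}]|\le\iint|J[m_{\eta,t}]|\dd\eta\dd t\le\mu(\R^3_+).
\qedhere
\]
\end{proof}

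\begin{rmk}\label{rmk:symm}
Replacing each $f_i(x)$ by $e^{-\ii\alpha_i\xi x}f_i(x)$ translates $\mu$ and
the $S_i$ by $-\xi$ in the variable $\eta$. Replacing $f(x)$ by $f(c+\ell x)$
replaces $\Emb[f,\phi](\eta,y,t)$ by $\Emb[f,\phi](\eta/\ell,c+\ell y,\ell t)$,
and this change of variables multiplies Lebesgue measure on $\R^3_+$ by $\ell$.
\end{rmk}

\section{The single-tree estimate}\label{sec:tree}

\subsection{Statement of the estimate}
Throughout this section the spaces $X_i$ are UMD.

\begin{prop}\label{prop:tree}
Let $\tau_0\colon\R\to(0,\infty)$ be $1$-Lipschitz, let
$R:=\{(\eta,y,t):\tau_0(y)\le t\le1\}$, and let $V$ be a finite, possibly empty,
union of trees. Suppose that $S_i\le\lambda_i$ on $R\setminus V$ for $i=1,2,3$.
Then for every tree $T$,
\[
\mu\big((T\cap R)\setminus V\big)\lesssim\ell_T\lambda_1\lambda_2\lambda_3 ,
\]
with a constant independent of $\tau_0$ and $V$.
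\end{prop}

The proof rests on the next lemma, which holds in any Banach space.

\begin{lem}[Phase-space projection]\label{lem:proj}
Let $\tau\colon\R\to(0,\infty)$ be $1$-Lipschitz, let $0<h\le\ell$, and suppose
that $\{\tau\le h\}$ lies in an interval of length $4\ell$. Put
\[
\Gamma:=\{(y,t):\tau(y)\le t\le h\}.
\]
Suppose that $f\in\Sch(\R;X)$ satisfies $Sf(0,y,t)\le\lambda$ for all
$(y,t)\in\Gamma$. Then there is a strongly measurable $g\colon\R\to X$ with
$\|g\|\lesssim\lambda\one_{\{\tau\le h\}}$ such that
\begin{equation}\label{eq:proj}
\iint_\Gamma\|A_\psi(f-g)(y,t)\|\dd y\frac{\dd t}t\lesssim\lambda\ell
\end{equation}
for every Schwartz function $\psi$ with spectrum in $[-\frac12,\frac12]$.
\end{lem}

\subsection{Proof of Lemma \ref{lem:proj}}
Let $\varphi:=\phi_3$. This function has integral $1$ and spectrum in
$[-\frac18,\frac18]$. At points $a$ where $\tau(a)\le h$ and $\tau'(a)$ exists,
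define
\[
g(a):=\int_\R f\big(a+\tau(a)z\big)\big(1+\tau'(a)z\big)\varphi(z)\dd z ,
\]
and put $g(a):=0$ elsewhere. The function $(1+\tau'(a)z)\varphi(z)$ is a bounded
multiple of an element of $\Phi$, and $(a,\tau(a))\in\Gamma$. Hence
$\|g(a)\|\lesssim\lambda$. We claim that for $(y,t)\in\Gamma$,
\begin{equation}\label{eq:pointwise}
\|A_\psi(f-g)(y,t)\|\lesssim\lambda\int_\R
\min\Big(1,\frac{\tau(y+tz)}t\Big)\jb{z}^{-4}\dd z .
\end{equation}

\subsubsection{The pointwise estimate}
Replacing $f,\tau,h$ by $f(y+t\,\cdot)$, $\tau(y+t\,\cdot)/t$, $h/t$ replaces
$g$ by $g(y+t\,\cdot)$ and preserves the hypothesis on $Sf$. So in proving
\eqref{eq:pointwise} we may assume that $(y,t)=(0,1)$; in particular $h\ge1$.

Let $\sigma:=\min(\tau,1)$. For each $z$, the map $a\mapsto a+z\sigma(a)$ is
Lipschitz and tends to $\pm\infty$ as $a\to\pm\infty$. It need not be monotone,
but the chain rule, applied to a primitive of $f\psi$, gives
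\[
\int_\R f\psi=\int_\R(f\psi)\big(a+z\sigma(a)\big)\big(1+z\sigma'(a)\big)\dd a .
\]
Integrate this against $\varphi(z)\dd z$. Since $f\psi$ and $\varphi$ are
Schwartz, Fubini's theorem yields $\int f\psi=\int K(a)\dd a$, where
\[
K(a):=\int_\R(f\psi)\big(a+z\sigma(a)\big)\big(1+z\sigma'(a)\big)
\varphi(z)\dd z .
\]
Thus \eqref{eq:pointwise} follows once we show that, for almost every $a$,
\begin{equation}\label{eq:K}
\|K(a)-g(a)\psi(a)\|\lesssim\lambda\,\sigma(a)\jb{a}^{-4}.
\end{equation}

Suppose first that $\tau(a)<1$. Then $\sigma=\tau$ near $a$, and
$K(a)-g(a)\psi(a)=A_\kappa f(a,\tau(a))$ with
\[
\kappa(z):=\big[\psi(a+\tau(a)z)-\psi(a)\big]\big(1+\tau'(a)z\big)\varphi(z).
\]
The spectrum of $\kappa$ lies in $[-1,1]$. By the mean value theorem, the
square bracket is $O(\tau(a)\jb{a}^{-4}\jb{z}^5)$, so
$|\kappa(z)|\lesssim\tau(a)\jb{a}^{-4}\jb{z}^{-4}$. As $(a,\tau(a))\in\Gamma$,
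this proves \eqref{eq:K}.

Suppose next that $\tau(a)\ge1$. Then $\sigma$ has a maximum at $a$, so
$\sigma'(a)=0$ whenever it exists. Hence $K(a)=A_\kappa f(0,1)$ with
$\kappa(x):=\psi(x)\varphi(x-a)$. Again the spectrum of $\kappa$ lies in
$[-1,1]$, and
\[
|\kappa(x)|\lesssim\jb{x}^{-8}\jb{x-a}^{-4}\lesssim\jb{a}^{-4}\jb{x}^{-4}.
\]
As $(0,1)\in\Gamma$, we get $\|K(a)\|\lesssim\lambda\jb{a}^{-4}$. The term
$g(a)\psi(a)$ obeys the same bound, and \eqref{eq:K} follows.

\subsubsection{Integration over $\Gamma$}
Fix $z$. If $(y,t)\in\Gamma$ and $a=y+tz$, then $\tau(a)\le(1+|z|)t$, and $a$
lies in an interval $I_z$ of length $(4+2|z|)\ell$ which does not depend on
$(y,t)$. Therefore
\begin{align*}
\iint_\Gamma\min\Big(1,\frac{\tau(y+tz)}t\Big)\dd y\frac{\dd t}t
&\le\int_{I_z}\int_{\tau(a)/(1+|z|)}^\infty
\min\Big(1,\frac{\tau(a)}t\Big)\frac{\dd t}t\dd a\\
&=(4+2|z|)\big(1+\log(1+|z|)\big)\ell .
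\end{align*}
This is integrable against $\jb{z}^{-4}$, so \eqref{eq:pointwise} implies
\eqref{eq:proj}. \qed

\subsection{Proof of Proposition \ref{prop:tree}}\label{sec:tree-proof}
By Remark \ref{rmk:symm} we may assume that $T=T(0,x,\ell)$. Write
$U:=(T\cap R)\setminus V$ and $V=\bigcup_{j=1}^NT(\xi_j,x_j,\ell_j)$. The point
$(0,y,t)$ belongs to the $j$-th of these trees exactly when
\[
t<\tau_j(y):=\min\big(\ell_j-|y-x_j|,\ 6/|\xi_j|\big),
\]
where $6/0=\infty$. Define
\[
\tau(y):=\max\big(|y-x|-\ell,\ \tau_0(y),\ \tau_1(y),\dots,\tau_N(y)\big),
\qquad h:=\min(\ell,1).
\]
Then $\tau$ is positive and $1$-Lipschitz, and
$\{\tau\le h\}\subset[x-2\ell,x+2\ell]$. If $\tau(y)\le t\le h$, then
$(0,y,t)\in R\setminus V$, and so $Sf_i(0,y,t)\le\lambda_i$. Lemma
\ref{lem:proj} thus applies to each $f_i$; let $g_i$ be the functions it
provides. We split $U$ into the parts where $t<26\tau(y)$ and $t\ge26\tau(y)$.

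\subsubsection{The boundary part}
On $U$ the density of $\mu$ is $\lesssim\lambda_1\lambda_2\lambda_3$, and
$|y-x|<\ell$. So it suffices to show that for each such $y$ the set
\[
\{(\eta,t):(\eta,y,t)\in U,\ t<26\tau(y)\}
\]
has area $O(1)$. Since $|\eta|<6/t$ on $U$, the range $\tau(y)\le t<26\tau(y)$
contributes at most $12\log26$.

If the set contains points with $t<\tau(y)$, then $\tau(y)>\tau_0(y)$, and so
$\tau(y)=\tau_j(y)$ for some $j\ge1$ depending only on $y$. Each such point
satisfies $|y-x_j|+t<\ell_j$ but lies outside $T(\xi_j,x_j,\ell_j)$. This forces
\[
\eta\in(-6/t,6/t)\setminus(\xi_j-6/t,\xi_j+6/t).
\]
The last set has length at most $|\xi_j|\le6/\tau(y)$. Hence the range
$0<t<\tau(y)$ contributes at most $6$.

\subsubsection{The interior part}
On the rest of $U$, substitute $\eta=\theta/t$ and $t=26u$. Then $|\theta|<6$,
$(y,u)\in\Gamma$, and $\dd\eta\dd t=\dd\theta\dd u/u$. Moreover
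\[
F_i(\eta,y,t)=A_{\psi_i}f_i(y,u),\qquad
\psi_i(z):=\tfrac1{26}e^{-\ii\alpha_i\theta z/26}\phi_i(z/26).
\]
The Schwartz seminorms of $\psi_i$ are bounded uniformly in $\theta$, and its
spectrum lies in $[-\frac12,\frac12]$ because $|\alpha_i\theta|+1\le13$. The
integral of $\psi_i$ is $\rho(\alpha_i\theta-\beta_i)$, which vanishes unless
$|\theta-\beta_i|<\frac18$. Hence for each $\theta$ at least two of the $\psi_i$
have integral zero.

On $\Gamma$, both $A_{\psi_i}f_i$ and $A_{\psi_i}g_i$ are $O(\lambda_i)$. By
trilinearity,
\begin{multline*}
|\Pi(A_{\psi_1}f_1,A_{\psi_2}f_2,A_{\psi_3}f_3)|\\
\lesssim|\Pi(A_{\psi_1}g_1,A_{\psi_2}g_2,A_{\psi_3}g_3)|
+\sum_{i=1}^3\|A_{\psi_i}(f_i-g_i)\|\prod_{k\ne i}\lambda_k .
\end{multline*}
Integrate over $\Gamma$ with respect to $\dd y\dd u/u$. The first term on the
right gives $O(\ell\lambda_1\lambda_2\lambda_3)$ by Lemma \ref{lem:para}, as
$\|g_i\|_{L^3}\lesssim\lambda_i\ell^{1/3}$. The others give the same by
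\eqref{eq:proj}. It remains only to integrate over $|\theta|<6$. \qed

\section{Level sets of the embedding}\label{sec:embed}

\subsection{Statement of the bound}
Throughout this section $X$ is $r$-Hilbertian, and
$\dd\nu(x):=\jb{x}^{-2}\dd x$.

\begin{prop}\label{prop:cover}
Let $1<s\le r$ and $\epsilon,C_0>0$, and let $R$ be a subset of
$\{(\eta,y,t):|y|\le2,\ \epsilon\le t\le1\}$. Suppose that $f\in\Sch(\R;X)$
satisfies
\begin{equation}\label{eq:hyp}
\int_\R\|f\|^s\dd\nu\le1,\qquad
\int_\R\|f(y+tz)\|^s\jb{z}^{-4}\dd z\le C_0\quad\text{for all }(\eta,y,t)\in R.
\end{equation}
Then for each $\lambda>0$ the set $R\cap\{Sf>\lambda\}$ is covered by a finite
family $\mathcal T$ of trees with
\[
\sum_{T\in\mathcal T}\ell_T\lesssim_{C_0}\lambda^{-s'(r-1)} .
\]
The constant does not depend on $\epsilon$ or $R$.
\end{prop}

\subsection{Orthogonality of tiles}

\begin{lem}\label{lem:bessel}
Let $(\eta_j,y_j,t_j)$, $1\le j\le N$, be points with $|y_j|\le2$ and $t_j\le1$
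whose tiles are pairwise disjoint, and put $L:=\sum_jt_j$. Then for every
bounded, strongly measurable $f\colon\R\to X$,
\[
\sum_jt_j\,Sf(\eta_j,y_j,t_j)\lesssim L^{1/r'}\|f\|_{L^r(\nu;X)} .
\]
\end{lem}

\begin{proof}
Take any $\psi_1,\dots,\psi_N\in\Phi$ and put
\[
w_j(x):=e^{-\ii\eta_j(x-y_j)}\psi_j\Big(\frac{x-y_j}{t_j}\Big),\qquad
b_j(x):=\Big\langle\frac{x-y_j}{t_j}\Big\rangle^{-2},
\]
so that $|w_j|\le b_j^2$ and $\int fw_j=t_j\Emb[f,\psi_j](\eta_j,y_j,t_j)$. We
must show that the linear map $f\mapsto(\int fw_j)_j$ has norm
$\lesssim L^{1/r'}$ from $L^r(\nu;X)$ to $\ell^1_N(X)$.

Write $X=[Y,H]_{2/r}$. From $L^\infty(\nu;Y)$ to $\ell^1_N(Y)$ the norm is at
most $\sum_j\|w_j\|_{L^1}\lesssim L$. We show below that from $L^2(\nu;H)$ to
$\ell^1_N(H)$ it is $\lesssim L^{1/2}$. This is the lemma if $r=2$. If $r>2$,
interpolation and (B) give the norm bound $L^{1-2/r}L^{1/r}=L^{1/r'}$.

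For $H$-valued $f$, there are unit vectors $e_j\in H$ such that
\[
\sum_j\Big\|\int fw_j\Big\|
=\int\Big(f,\sum_j\overline{w_j}\,e_j\Big)_H\dd x
\le\|f\|_{L^2(\nu;H)}\Big(\sum_{j,k}|G_{jk}|\Big)^{1/2},
\]
where $G_{jk}:=\int w_j\overline{w_k}\jb{x}^2\dd x$. By symmetry it suffices to
prove, for fixed $j$, that
\[
\sum_{k:\,t_k\le t_j}|G_{jk}|\lesssim t_j .
\]
The function $\jb{x}^2w_j$ is in $L^2$, and since $\jb{x}^2$ is a polynomial,
its spectrum is contained in that of $w_j$. So if $t_k\le t_j$ and $G_{jk}\ne0$,
then $|\eta_j-\eta_k|\le1/t_j+1/t_k\le2/t_k$. The tiles of all such $k$ contain
the frequency $\eta_j$, and hence their intervals $I_k:=(y_k-t_k,y_k+t_k)$ are
pairwise disjoint.

We have $\jb{x}^2b_j(x)\lesssim1$ because $|y_j|\le2$ and $t_j\le1$. We also
have $b_j(x)b_k(x)\lesssim\inf_{I_k}b_j$ for all $x$, because $t_k\le t_j$.
Thus
\[
|G_{jk}|\lesssim\int_\R b_jb_k^2\lesssim t_k\inf_{I_k}b_j\le\int_{I_k}b_j .
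\]
Summing over the disjoint intervals $I_k$ gives $\int_\R b_j=\pi t_j$.
\end{proof}

\subsection{Tree selection}\label{sec:selection}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Let $E:=R\cap\{Sf>\lambda\}$. Suppose that $T_1,\dots,T_{j-1}$ have been chosen
and do not cover $E$. Pick an uncovered point $(\eta_j,y_j,t_j)\in E$ whose
scale $t_j$ exceeds half the supremum of the scales of the uncovered points, and
put $T_j:=T(\eta_j,y_j,5t_j)$.

If $k>j$, then $t_k<2t_j$ and $(\eta_k,y_k,t_k)\notin T_j$. Hence
\[
|y_k-y_j|\ge5t_j-t_k>t_j+t_k\qquad\text{or}\qquad
|\eta_k-\eta_j|\ge\frac6{t_k}>\frac2{t_j}+\frac2{t_k}.
\]
So the selected points have pairwise disjoint tiles.

Define $B>0$ by $C_0B^{1-s}=\lambda/2$, and let
$f^\flat:=f\one_{\{\|f\|\le B\}}$. Then $\|f-f^\flat\|\le B^{1-s}\|f\|^s$, so
\eqref{eq:trivial} and \eqref{eq:hyp} give $S(f-f^\flat)\le\lambda/2$ on $R$.
Consequently $Sf^\flat>\lambda/2$ on $E$. Also
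$\int\|f^\flat\|^r\dd\nu\le B^{r-s}$. Apply Lemma \ref{lem:bessel} to $f^\flat$
and the first $N$ selected points. It gives
$\lambda L\lesssim L^{1/r'}B^{(r-s)/r}$, that is,
\[
\sum_{j\le N}t_j=L\lesssim\lambda^{-r}B^{r-s}
\lesssim_{C_0}\lambda^{-r-\frac{r-s}{s-1}}=\lambda^{-s'(r-1)} .
\]
Since every $t_j$ is at least $\epsilon$, the selection stops after finitely
many steps. The trees $T_j$ then cover $E$, and their heights are $5t_j$.
\end{proof}

\section{Application to the bilinear Hilbert transform}\label{sec:bht}

We now assume the hypotheses of Theorem \ref{thm:max}, and that no $f_i$
vanishes identically. For an interval $Q=(c-\ell,c+\ell)$ put
\[
\jb{f}_{s,Q}:=\Big(\int_\R\|f(c+\ell z)\|^s\jb{z}^{-2}\dd z\Big)^{1/s}.
\]

\subsection{The estimate on one strip}

\begin{prop}\label{prop:strip}
Every bounded open interval $Q$ has an open subset $\Omega_Q$ with
$|\Omega_Q|\le|Q|/2$ and
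\[
\mu\big(D(Q)\setminus D(\Omega_Q)\big)\lesssim
|Q|\prod_{i=1}^3\jb{f_i}_{s_i,Q} .
\]
\end{prop}

\begin{proof}
By Remark \ref{rmk:symm} and homogeneity, we may assume that $Q=(-1,1)$ and
$\int\|f_i\|^{s_i}\dd\nu=1$ for each $i$. The function
$u(x):=\jb{x}^{-2}\sum_i\|f_i(x)\|^{s_i}$ has integral $3$. By (C), the open set
$\Omega_Q:=Q\cap\{Mu>C\}$ has measure at most $1$ for a suitable absolute
constant $C$. For $\epsilon>0$ put
\[
\tau_0(y):=\max\big(\epsilon,\dist(y,Q\setminus\Omega_Q)\big),\qquad
R:=\{(\eta,y,t):\tau_0(y)\le t\le1\}.
\]
As $\epsilon\downarrow0$, the sets $R$ increase to a set containing
$D(Q)\setminus D(\Omega_Q)$. So it suffices to prove that $\mu(R)\lesssim1$
uniformly in $\epsilon$.

Let $(\eta,y,t)\in R$. Then $|y|\le2$, so $\jb{y+tz}\lesssim\jb{z}$, and there
is a point $x\in Q\setminus\Omega_Q$ with $|x-y|\le2t$. By \eqref{eq:poisson},
\[
\int_\R\|f_i(y+tz)\|^{s_i}\jb{z}^{-4}\dd z
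\lesssim\int_\R u(y+tz)\jb{z}^{-2}\dd z\lesssim Mu(x)\le C .
\]
Thus each $f_i$ satisfies \eqref{eq:hyp} with $s=s_i$ and $C_0\lesssim1$. By
\eqref{eq:trivial} and H\"older's inequality, there is also a constant $C_1$
with $S_i\le C_1$ on $R$.

For $n\ge1$ apply Proposition \ref{prop:cover} to each $f_i$ with
$\lambda=C_12^{-n/q_i}$. The set $R$ is invariant under
$\eta\mapsto\alpha_i\eta$. Moreover, since $|\alpha_i|\ge1$, the condition
$(\alpha_i\eta,y,t)\in T(\xi,x,\ell)$ implies
$(\eta,y,t)\in T(\xi/\alpha_i,x,\ell)$. Combining the three covers, we obtain a
finite family $\mathcal T_n$ of trees, with union $V_n$, such that
\[
\sum_{T\in\mathcal T_n}\ell_T\lesssim2^n,\qquad
S_i\le C_12^{-n/q_i}\ \text{ on }R\setminus V_n\quad(i=1,2,3).
\]
The second property also holds for $n=0$ with $V_0:=\emptyset$.

At a point of $R$ that lies in no $V_n$, all the $S_i$ vanish, and so does the
density of $\mu$. Every other point of $R$ lies in $V_n\setminus V_{n-1}$ for
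some $n\ge1$. By Proposition \ref{prop:tree} and \eqref{eq:q},
\[
\mu(R)\le\sum_{n\ge1}\sum_{T\in\mathcal T_n}
\mu\big((T\cap R)\setminus V_{n-1}\big)
\lesssim\sum_{n\ge1}2^{n(1-1/q_1-1/q_2-1/q_3)}\lesssim1 .\qedhere
\]
\end{proof}

\subsection{Sparse domination and $L^p$ bounds}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Fix a bounded open interval $Q_0$ and let $\mathcal G_0:=\{Q_0\}$. Let
$\mathcal G_{n+1}$ consist of the connected components of the sets $\Omega_Q$
with $Q\in\mathcal G_n$, and put $\mathcal G:=\bigcup_n\mathcal G_n$. The sets
$Q\setminus\Omega_Q$, $Q\in\mathcal G$, are pairwise disjoint, and
$|Q\setminus\Omega_Q|\ge|Q|/2$.

The strip $D(\Omega_Q)$ is the union of the strips over the components of
$\Omega_Q$, and the intervals in $\mathcal G_n$ have length at most
$2^{-n}|Q_0|$. Hence every point of $D(Q_0)$ lies in
$D(Q)\setminus D(\Omega_Q)$ for some $Q\in\mathcal G$. Proposition
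\ref{prop:strip} gives
\begin{equation}\label{eq:sparse}
\mu(D(Q_0))\lesssim\sum_{Q\in\mathcal G}|Q|\prod_{i=1}^3\jb{f_i}_{s_i,Q} .
\end{equation}
By \eqref{eq:poisson}, $\jb{f_i}_{s_i,Q}\lesssim M_{s_i}f_i(x)$ for all
$x\in Q$. So the right side of \eqref{eq:sparse} is
\[
\lesssim\sum_{Q\in\mathcal G}\int_{Q\setminus\Omega_Q}\prod_{i=1}^3M_{s_i}f_i
\le\int_\R\prod_{i=1}^3M_{s_i}f_i .
\]
Letting $Q_0$ increase to $\R$ gives the same bound for $\mu(\R^3_+)$. Since
$\|f_i\|\le M_{s_i}f_i$, Lemma \ref{lem:rep} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $X_i$ is UMD and $r_i$-Hilbertian. As \eqref{eq:range} is a strict
inequality, we can choose $s_i\in(1,\min(p_i,r_i))$ so close to
$\min(p_i,r_i)$ that \eqref{eq:q} holds. By Theorem \ref{thm:max}, H\"older's
inequality and (C),
\[
|\BHF_\Pi(f_1,f_2,f_3)|\lesssim\prod_{i=1}^3\|M_{s_i}f_i\|_{L^{p_i}(\R)}
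\lesssim\prod_{i=1}^3\|f_i\|_{L^{p_i}(\R;X_i)} .\qedhere
\]
\end{proof}

\begin{rmk}
We have bounded the integral of $|\Pi(F_1,F_2,F_3)|$, so the estimates persist
when an arbitrary bounded measurable function on $\R^3_+$ is inserted into the
wave packet representation. The corresponding estimate in \cite[Section 4.1]{AU}
has the absolute value outside the integral.
\end{rmk}

\end{document}
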